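# Eulerian polynomials for all subarrangements of Weyl arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashraf, Tran and Yoshinaga wrote the characteristic quasi-polynomial of a Weyl subarrangement as a sum of shifted Ehrhart quasi-polynomials of the fundamental alcove, provided that the subarrangement is compatible with the Worpitzky partition. We remove this hypothesis. For every root system and every set of positive roots, we construct a descent statistic on the Weyl group for which the formula holds. It reduces to their statistic exactly in the compatible case. For deformations by arbitrary intervals, we prove that the analogous sum is always an upper bound, and that it is exact if and only if the endpoints satisfy a subadditivity condition in rank two. This corrects their formulas for deformed arrangements. We also show that $[0,0]$ is the only interval for which every subset has an Eulerian polynomial with nonnegative integer coefficients.

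## 1. Introduction

**Motivation.** Worpitzky's identity expands $q^\ell$ in binomial coefficients, with coefficients that count permutations by descents. Chung and Graham [CG95] gave an identity of the same kind for the chromatic polynomial of any graph. For a set $\Psi$ of positive roots in a root system $\Phi$, the role of the chromatic polynomial is played by the characteristic quasi-polynomial $\chi^{\rm quasi}_\Psi$ of [KTT08]. The role of the binomial coefficient is played by the Ehrhart quasi-polynomial $\mathrm L$ of the closed fundamental alcove.

Extending the known cases $\Psi=\Phi^+$ (see [A96]) and $\Psi=\emptyset$ [LP18, Y18], Ashraf, Tran and Yoshinaga [ATY20] defined a statistic $\mathrm{dsc}_\Psi$ on the Weyl group $W$. Their main theorem says that
$$\chi^{\rm quasi}_\Psi(q)=\frac1f\sum_{w\in W}\mathrm L\big(q-\mathrm h+\mathrm{dsc}_\Psi(w)\big)\tag{1.1}$$
holds if and only if $\Psi$ is *compatible* with the Worpitzky partition. Here $\mathrm h$ is the Coxeter number and $f$ is the index of connection.

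**Objective.** The compatible sets have since been classified. In type $A$ they come from cocomparability graphs [TT21], and Abe and Tran [AT24] settled all types. These results give no replacement for (1.1) on the remaining subsets, which include the $5$-cycle under every labeling. We ask whether (1.1) holds for every $\Psi$ after a change of statistic, and how far it extends to deformations.

**Results.** The first main result (Theorems 4.7 and 4.8) is a statistic $\mathrm{des}_\Psi:W\to\{0,\dots,\mathrm h-1\}$ such that
$$\chi^{\rm quasi}_\Psi(q)=\frac1f\sum_{w\in W}\mathrm L\big(q-\mathrm h+\mathrm{des}_\Psi(w)\big)\qquad\text{for every }\Psi\subseteq\Phi^+ .$$
It equals $\mathrm{dsc}_\Psi$ if and only if $\Psi$ is compatible.

The second main result (Theorem 5.4) treats deformations in which each root carries its own, possibly empty, interval of hyperplanes. The endpoints of the intervals define an Eulerian polynomial, which always bounds the size of the complement modulo $q$. We determine exactly when the bound is attained. As consequences, the $\mathcal A$-Eulerian polynomial of [ATY20] computes a characteristic quasi-polynomial for every $\Psi$ (Corollary 5.7), and two formulas of [ATY20, §5] need a different hypothesis (Example 5.8). Theorem 5.11 shows that the first result extends to no other interval.

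Several ingredients have earlier sources. Decomposing a polytope into half-open simplices by means of a generic point is standard [KV08], and Bullock and Jiang [BJ24] compute the Ehrhart series of alcoved polytopes by such decompositions. When $\Psi$ spans the ambient space, their theorem and Ehrhart reciprocity can be used to show that some nonnegative expansion of $\chi^{\rm quasi}_\Psi$ exists. In type $A$, nonnegativity is in [J05]. Section 4 adds a single rule for all regions, bounded or not, and proves that it extends $\mathrm{dsc}_\Psi$.

Counting in shrunken alcoves goes back to [A04, Y18], which treat uniform intervals. Our subadditivity condition is akin to Bernardi's transitivity in type $A$ [B18]. Chen, Li and Wang [CLW26] recently obtained formulas of the same shape for characteristic polynomials of interval deformations of types $A$, $B$ and $D$, under conditions on the parameters. We claim no priority where Theorem 5.4 overlaps with their work. That theorem covers all root systems and all constituents, and its condition is necessary as well as sufficient.

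**Organization of the paper.** Section 2 fixes notation for roots and alcoves. Section 3 recalls the two quasi-polynomials and proves a counting lemma. Section 4 treats Weyl subarrangements, and Section 5 their deformations.

## 2. Root systems and alcoves

Let $\Phi$ be an irreducible crystallographic root system in $V=\mathbb R^\ell$, with positive system $\Phi^+$ and base $\Delta=\{\alpha_1,\dots,\alpha_\ell\}$. Write the highest root as $-\alpha_0=\sum_{i=1}^\ell c_i\alpha_i$ and put $c_0=1$, so that $\mathrm h=\sum_{i=0}^\ell c_i$. Let $\Lambda$ be the coweight lattice and $H_{\alpha,m}=\{x\mid(\alpha,x)=m\}$. For $\Psi\subseteq\Phi^+$ put $\Psi^c=\Phi^+\setminus\Psi$.

An *affine root* is a function $a=\alpha+k:x\mapsto(\alpha,x)+k$ with $\alpha\in\Phi$ and $k\in\mathbb Z$. Its *linear part* is $\dot a=\alpha$. The *alcoves* are the components of the set where no affine root vanishes.

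Each alcove has the form $A=w(A^\circ)+\lambda$, where $A^\circ$ is the fundamental alcove, $w\in W$ and $\lambda\in\Lambda$. It is defined by the positivity of its *walls*
$$a_i(x)=(w\alpha_i,x-\lambda)+\delta_{i0}\qquad(0\le i\le\ell).$$
These functions are linearly independent and satisfy
$$c_0a_0+\dots+c_\ell a_\ell=1.\tag{2.1}$$
In particular, the weight $c_i$ of a wall does not depend on the choice of $(w,\lambda)$. We use the following standard facts (see [H90, Chapter 4] and [LP18]).

- **(R1)** Every affine root positive on $A$ equals $\sum p_ia_i$ with $p_i\in\mathbb Z_{\ge0}$. We call $\sum p_i$ its *height*. Crossing the wall $a_i$ changes the signs of $\pm a_i$ and of no other affine root.
- **(R2)** The affine roots vanishing at a point $z$ form, through their linear parts, a root system $\Phi_z$. Its chambers correspond to the alcoves whose closure contains $z$.
- **(R3)** $\Lambda$ acts freely on the alcoves. Each orbit contains $w(A^\circ)$ for exactly $f$ elements $w\in W$.

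Fix a set $\Xi$ of representatives of these orbits. A $\Lambda$-invariant function $g$ on alcoves is regarded as a function on $W$ by $g(w)=g(w(A^\circ))$. Then $\sum_{A\in\Xi}g(A)=\frac1f\sum_{w\in W}g(w)$.

**Definition 2.1.** A *basic relation* is an equation $\delta=p\beta+r\gamma$ with $\beta,\gamma,\delta\in\Phi$ and $p,r\in\mathbb Z_{>0}$, where $\beta,\gamma$ are linearly independent and $\beta-\gamma\notin\Phi$.

In types $ADE$, the basic relations are just the equations $\delta=\beta+\gamma$ among roots.

**Lemma 2.2.** *In a basic relation, $\beta=w\alpha_i$ and $\gamma=w\alpha_j$ for some $w\in W$ and $0\le i\ne j\le\ell$. If $\Phi\ne G_2$, one can take $i,j\ge1$.*

*Proof.* The system $\Phi'=\Phi\cap(\mathbb R\beta+\mathbb R\gamma)$ has type $A_2$, $B_2$ or $G_2$, the last only if $\Phi=G_2$. Since $\beta-\gamma\notin\Phi$, we have $(\beta,\gamma)\le0$. Inspection of the three systems leaves two cases.

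In the first, $\{\beta,\gamma\}$ is a base of $\Phi'$. It extends to a base of $\Phi$ [Bo68, VI, §1.7, Proposition 24], and $W$ is transitive on bases.

In the second, $\Phi=G_2$ and $\beta,\gamma$ are long roots at angle $2\pi/3$. The group $W$ is transitive on the twelve such ordered pairs, and one of them consists of $\alpha_0$ and the long simple root. ∎

**Definition 2.3** ([ATY20, Definition 4.8]). Let $A^\diamondsuit$ be the set where $a_i\ge0$ for the walls with $\dot a_i\in-\Phi^+$, and $a_i>0$ for the other walls. A subset $\Psi\subseteq\Phi^+$ is *compatible* if, for every alcove $A$, each nonempty intersection $A^\diamondsuit\cap H_{\alpha,m}$ with $\alpha\in\Psi$, $m\in\mathbb Z$ lies in a facet of $A^\diamondsuit$ supported by some $H_{\beta,m'}$ with $\beta\in\Psi$.

The condition is invariant under $\Lambda$, so it is enough to impose it inside the fundamental parallelepiped, as is done in [ATY20].

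## 3. Characteristic and Ehrhart quasi-polynomials

A *deformation* is a finite set $\mathcal A$ of hyperplanes $H_{\alpha,m}$ with $\alpha\in\Phi$ and $m\in\mathbb Z$. For $q\ge1$ put
$$\mathcal M_q(\mathcal A)=\{x\in\Lambda/q\Lambda\mid(\alpha,x)\not\equiv m \bmod q\text{ for all }H_{\alpha,m}\in\mathcal A\}.$$
For large $q$, the number $\#\mathcal M_q(\mathcal A)$ is given by a quasi-polynomial $\chi^{\rm quasi}_{\mathcal A}(q)$, whose first constituent is the characteristic polynomial of $\mathcal A$ [KTT08, KTT11]. For $\mathcal A_\Psi=\{H_{\alpha,0}\mid\alpha\in\Psi\}$ the two functions agree for all $q\ge1$, and we write $\chi^{\rm quasi}_\Psi$.

For $k\in\mathbb Z$ let
$$\mathrm L^+(k)=\#\Big\{y\in\mathbb Z_{\ge0}^{\ell+1}\ \Big|\ \sum c_iy_i=k\Big\},\qquad\text{so that}\qquad\sum_k\mathrm L^+(k)t^k=\frac1{\prod_{i=0}^\ell(1-t^{c_i})}.$$
The Ehrhart quasi-polynomial $\mathrm L$ of $\overline{A^\circ}$ with respect to $\Lambda$ agrees with $\mathrm L^+$ for $k\ge0$. Reciprocity gives $\mathrm L(-k)=(-1)^\ell\mathrm L^+(k-\mathrm h)$ for $k>0$ (see [Y18, §3]). Thus $\mathrm L(k)=\mathrm L^+(k)$ for all $k>-\mathrm h$.

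For a Laurent polynomial $P(t)=\sum e_jt^j$, we use the shift notation $(P(S)\mathrm L)(q)=\sum e_j\mathrm L(q-j)$. For an affine root $a=\alpha+k$, put
$$a^{(q)}(x)=q\,a(x/q)=(\alpha,x)+kq.$$
This expression is linear in $a$.

**Lemma 3.1.** *For any alcove with walls $a_0,\dots,a_\ell$, the map $x\mapsto(a_i^{(q)}(x))_i$ is a bijection from $\Lambda$ onto $\{y\in\mathbb Z^{\ell+1}\mid\sum c_iy_i=q\}$.*

*Proof.* The roots $\dot a_1,\dots,\dot a_\ell$ form a basis of the lattice dual to $\Lambda$. So $y_1,\dots,y_\ell$ can be prescribed arbitrarily, and they determine $x$. The coordinate $y_0$ is then fixed by (2.1), since $c_0=1$. ∎

**Lemma 3.2.** *Attach an integer $m_i(A)$ to each wall $a_i$ of each alcove $A$, invariantly under $\Lambda$. For $q\ge1$ put*
$$T_A=\{x\in\Lambda\mid a_i^{(q)}(x)\ge m_i(A)\text{ for all }i\},\qquad\nu(x)=\#\{A\mid x\in T_A\}.$$
*Then $\nu$ is $q\Lambda$-periodic and*
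$$\sum_{x\in\Lambda/q\Lambda}\nu(x)=\sum_{A\in\Xi}\mathrm L^+\Big(q-\sum_ic_im_i(A)\Big).$$

*Proof.* We have $T_{A+\lambda}=T_A+q\lambda$. Hence $\Lambda$ acts on the pairs $(A,x)$ with $x\in T_A$, freely on each component. The number of orbits equals the left side, and it also equals $\sum_{A\in\Xi}\#T_A$. Lemma 3.1 gives $\#T_A$. ∎

## 4. Eulerian polynomials for arbitrary Weyl subarrangements

Fix $\Psi\subseteq\Phi^+$. We first recall the statistic and the main theorem of [ATY20].

**Definition 4.1.** Let $\mathrm{dsc}_\Psi(A)$ be the sum of the $c_i$ over the walls of $A$ with $\dot a_i\in-\Psi^c$. The *$\mathcal A$-Eulerian polynomial* is $E_\Psi(t)=\frac1f\sum_{w\in W}t^{\mathrm h-\mathrm{dsc}_\Psi(w)}$.

**Theorem 4.2** ([ATY20, Theorem 4.11]). *$\Psi$ is compatible if and only if $\chi^{\rm quasi}_\Psi=E_\Psi(S)\mathrm L$.*

The statistic $\mathrm{dsc}_\Psi$ orients all walls outside $\Psi$ by one global direction. We orient them separately in each region cut out by $\Psi$.

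A *$\Psi$-region* is a component of the complement of the hyperplanes $H_{\alpha,m}$ with $\alpha\in\Psi$, $m\in\mathbb Z$. It is open and convex, and it may be unbounded. The *address* of an alcove $A$ is the vector $k_A\in\mathbb Z^{\Phi^+}$ given by $k_A(\beta)=\lfloor(\beta,x)\rfloor$ for $x\in A$. Let $\overline{\mathbb Z}=\mathbb Z\cup\{\pm\infty\}$ with its compact order topology, and fix a total order on $\Phi^+$.

**Definition 4.3.** The *top* $\kappa_R$ of a $\Psi$-region $R$ is the lexicographically largest element of the closure of $\{k_A\mid A\subseteq R\}$ in $\overline{\mathbb Z}^{\Phi^+}$. For $\beta\in\Phi^+$, the affine root $\beta-m$ is *positive at $\kappa_R$* if $\kappa_R(\beta)\ge m$, and *negative* otherwise. The affine root $m-\beta$ has the opposite sign.

The top exists, because we can maximize one coordinate after another on a compact set. If $R$ is bounded, the top is the address of its lexicographically last alcove.

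**Lemma 4.4.**
1. *For any finite set of affine roots, there is an alcove $B\subseteq R$ on which each of them has the same sign as at $\kappa_R$.*
2. *For $\lambda\in\Lambda$, we have $\kappa_{R+\lambda}(\beta)=\kappa_R(\beta)+(\beta,\lambda)$.*

*Proof.* Each condition $\kappa(\beta)\ge m$ defines an open and closed subset of $\overline{\mathbb Z}^{\Phi^+}$. An address $k_B$ satisfies it exactly when $\beta-m$ is positive on $B$. This gives (1). Translation by $\lambda$ induces a homeomorphism of $\overline{\mathbb Z}^{\Phi^+}$ that preserves the lexicographic order, which gives (2). ∎

**Definition 4.5.** Let $A$ be an alcove in the $\Psi$-region $R$. A wall of $A$ is a *$\Psi$-descent* if it is negative at $\kappa_R$. Let $\mathrm{des}_\Psi(A)$ be the sum of the weights $c_i$ of the $\Psi$-descents. Let $A^\Psi$ be the set where $a_i\ge0$ for the $\Psi$-descents and $a_i>0$ for the other walls. Put
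$$\widetilde E_\Psi(t)=\sum_{A\in\Xi}t^{\mathrm h-\mathrm{des}_\Psi(A)}=\frac1f\sum_{w\in W}t^{\mathrm h-\mathrm{des}_\Psi(w)}.$$

By Lemma 4.4(2), these notions are invariant under $\Lambda$. By Lemma 4.4(1) and (2.1), some wall of $A$ is not a $\Psi$-descent. Hence $0\le\mathrm{des}_\Psi\le\mathrm h-1$.

**Theorem 4.6.** *Every $\Psi$-region satisfies $R=\bigsqcup_{A\subseteq R}A^\Psi$.*

*Proof.* Let $x\in V$. Choose $B\subseteq R$ as in Lemma 4.4(1) for the affine roots vanishing at $x$, and choose $p\in B$. For small $\varepsilon>0$, the point $x'=x-\varepsilon(p-x)$ lies in an alcove $A_x$ that does not depend on $\varepsilon$. An affine root vanishing at $x$ is negative at $\kappa_R$ if and only if it is positive at $x'$.

Let $A\subseteq R$. Then $x\in A^\Psi$ if and only if $x\in\overline A$ and every wall of $A$ vanishing at $x$ is positive at $x'$. This says exactly that $A=A_x$. So the sets $A^\Psi$ are disjoint, and $x$ lies in one of them if and only if $A_x\subseteq R$.

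If $x\in R$, then $A_x\subseteq R$ because $R$ is open. Conversely, if $A_x\subseteq R$, then $x$ lies between the points $p$ and $x'$ of the convex set $R$, so $x\in R$. ∎

We now obtain the first main result.

**Theorem 4.7.** *For every $\Psi\subseteq\Phi^+$ and every $q\ge1$,*
$$\chi^{\rm quasi}_\Psi(q)=(\widetilde E_\Psi(S)\mathrm L)(q).$$
*Moreover,*
$$\sum_{q\ge1}\chi^{\rm quasi}_\Psi(q)\,t^q=\frac{\widetilde E_\Psi(t)}{\prod_{i=0}^\ell(1-t^{c_i})}.\tag{4.1}$$
*In particular, this numerator has nonnegative integer coefficients, and it does not depend on the order chosen on $\Phi^+$.*

*Proof.* In Lemma 3.2, take $m_i(A)=0$ for the $\Psi$-descents and $m_i(A)=1$ for the other walls. Then $T_A=\Lambda\cap qA^\Psi$. A point $x\in\Lambda$ represents an element of $\mathcal M_q(\mathcal A_\Psi)$ exactly when $x/q$ lies in a $\Psi$-region. By Theorem 4.6, $\nu$ is therefore the indicator function of $\mathcal M_q(\mathcal A_\Psi)$, and
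$$\chi^{\rm quasi}_\Psi(q)=\sum_{A\in\Xi}\mathrm L^+\big(q-\mathrm h+\mathrm{des}_\Psi(A)\big).$$
All arguments exceed $-\mathrm h$, so $\mathrm L^+$ may be replaced by $\mathrm L$. Summing over $q$ gives (4.1), since $\mathrm h-\mathrm{des}_\Psi(A)\ge1$. ∎

The next theorem shows that Theorem 4.7 extends the formula of [ATY20] term by term.

**Theorem 4.8.** *The following are equivalent:*
1. *$\Psi$ is compatible;*
2. *$\mathrm{des}_\Psi(w)=\mathrm{dsc}_\Psi(w)$ for all $w\in W$;*
3. *$\widetilde E_\Psi=E_\Psi$.*

*Proof.* Clearly (2) implies (3). By Theorems 4.7 and 4.2, (3) implies (1). Assume (1), and fix a $\Psi$-region $R$. Write $A\le B$ if $k_A\le k_B$ coordinatewise.

**Claim.** Any two alcoves $B,C\subseteq R$ have a common upper bound in $R$.

Translating $B$ far in the dominant direction gives an alcove $D\ge B,C$, possibly outside $R$. Let $\mathcal D$ be the set of alcoves $A\subseteq R$ with $A\le D$. These are the alcoves of an open convex set bounded by hyperplanes $H_{\alpha,m}$, so $\mathcal D$ is connected under adjacency.

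Write $A\to A'$ if $A,A'\in\mathcal D$ are adjacent and $A\le A'$. Each step raises one coordinate of the address by one, so there is no infinite forward chain. We use Newman's lemma [N42]: if such a relation is locally confluent, then any two elements of a connected component lead to a common element. It thus suffices to show that whenever $A\to A'$ and $A\to A''$ with $A'\ne A''$, the alcoves $A'$ and $A''$ lead to a common alcove.

Let $a,b$ be the two walls of $A$ that are crossed. Their linear parts lie in $-\Psi^c$, and both are negative on $D$. Choose $z$ in the relative interior of the face $\overline A\cap\{a=b=0\}$. Then $z\in A^\diamondsuit$, and $z$ lies on no other facet. By compatibility, no hyperplane $H_{\alpha,m}$ with $\alpha\in\Psi$ contains $z$.

By (R1), the affine roots that vanish at $z$ and are positive on $A$ are nonnegative combinations of $a$ and $b$. So they have negative linear part and are negative on $D$. It follows that all alcoves around $z$ belong to $\mathcal D$. By (R2) they form a cycle. The two paths in this cycle from $A$ to the opposite alcove are $\to$-chains, one through $A'$ and one through $A''$. This proves the claim.

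By the claim, the coordinatewise supremum of $\{k_A\mid A\subseteq R\}$ belongs to the closure of this set. Hence it equals $\kappa_R$. Now let $a$ be a wall of an alcove $A\subseteq R$. There are three cases.

- If $a=\beta-m$ with $\beta\in\Phi^+$, then $\kappa_R(\beta)\ge k_A(\beta)=m$. So $a$ is not a $\Psi$-descent.
- If $a=m-\beta$ with $\beta\in\Psi$, then $\kappa_R(\beta)=k_A(\beta)=m-1$. So $a$ is not a $\Psi$-descent.
- If $a=m-\beta$ with $\beta\in\Psi^c$, then the alcove across $a$ lies in $R$, so $\kappa_R(\beta)\ge m$. So $a$ is a $\Psi$-descent.

This proves (2). ∎

**Example 4.9.** (a) Let $\Phi=A_2$ and $\Psi=\{\alpha_1+\alpha_2\}$, with $\alpha_1$ first in the order. Each region is a strip, and its top has $\kappa(\alpha_1)=+\infty$ and $\kappa(\alpha_2)=-\infty$. Each alcove has exactly one $\Psi$-descent. So $\widetilde E_\Psi=2t^2$, and indeed $2\mathrm L(q-2)=q(q-1)$. In contrast, $E_\Psi=t^3+t$.

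(b) For the incompatible sets in [ATY20, Examples 4.18(b) and 4.19], formula (4.1) gives the following polynomials.

| $\Phi$ | $\Psi$ | $\widetilde E_\Psi(t)$ |
|---|---|---|
| $G_2$ | $\{\alpha_1,\ \alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2\}$ | $3t^6+3t^5+4t^4+t^3+t^2$ |
| $A_4$ | $\Delta\cup\{-\alpha_0\}$ | $4t^5+10t^4+10t^3$ |

## 5. Deformations of Weyl subarrangements

**Definition 5.1.** A *threshold function* is a map $n:\Phi\to\mathbb Z$ with $n(\alpha)+n(-\alpha)\ge1$ for all $\alpha$. It defines
$$\mathcal A^n=\{H_{\alpha,m}\mid\alpha\in\Phi,\ -n(-\alpha)<m<n(\alpha)\},$$
$$s_n(A)=\sum_{i=0}^\ell c_i\,n(\dot a_i),\qquad E_n(t)=\frac1f\sum_{w\in W}t^{s_n(w)}.$$
We call $n$ *subadditive* if $n(\delta)\le p\,n(\beta)+r\,n(\gamma)$ for every basic relation $\delta=p\beta+r\gamma$.

Every choice of integer intervals, empty or not, arises in this way. For example, let $n_\Psi$ be $0$ on $-\Psi^c$ and $1$ elsewhere. Then $\mathcal A^{n_\Psi}=\mathcal A_\Psi$ and $E_{n_\Psi}=E_\Psi$.

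Fix $q\ge1$ and write $n(a)=n(\dot a)$. Say that $x\in\Lambda$ *satisfies* the affine root $a$ if $a^{(q)}(x)\ge n(a)$. No point satisfies both $a$ and $-a$. Call $x$ *regular* if it represents an element of $\mathcal M_q(\mathcal A^n)$. Equivalently, $x$ satisfies one of $\pm a$ for every affine root $a$.

We apply Lemma 3.2 with $m_i(A)=n(a_i)$. Thus $T_A$ consists of the points that satisfy all walls of $A$.

**Lemma 5.2.** *Every regular point $x$ lies in some $T_A$.*

*Proof.* The argument is the one that finds a Hamiltonian path in a tournament. Let $d(A)$ be the number of affine roots that are positive on $A$ and are not satisfied by $x$. This number is finite: for $\alpha+k$, the first condition bounds $k$ below and the second bounds it above.

If $x$ does not satisfy a wall $a$ of $A$, then it satisfies $-a$. By (R1), crossing this wall lowers $d$ by one. So any alcove minimizing $d$ has $x\in T_A$. ∎

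**Lemma 5.3.** *If $n$ is subadditive and $x\in T_A$, then $x$ satisfies every affine root positive on $A$.*

*Proof.* We use induction on the height of $a=\sum p_ia_i$. The walls are satisfied by assumption. If $a-1$ is positive on $A$, then it has smaller height and $a^{(q)}=(a-1)^{(q)}+q$, so we are done. We may therefore assume that $0<a<1$ on $A$ and that $a$ is not a wall.

Since $0<(\dot a,\dot a)=\sum p_i(\dot a,\dot a_i)$, there is a wall $a_i$ with $(\dot a,\dot a_i)>0$. We have $\dot a\ne\dot a_i$, because $a$ and $a_i$ are distinct and both take values in $(0,1)$ on $A$. So $\{a=a_i=0\}$ has codimension two.

For a generic point $z$ of this subspace, $\Phi_z$ has rank two. Its elements that are positive on $A$ form a positive system. The root $a_i$ has height one, so it is indecomposable and hence simple in this positive system. Let $b$ be the other simple root.

Write $a=pa_i+rb$ with $p,r\in\mathbb Z_{\ge0}$. Then $r\ge1$ since $a\ne a_i$, and $p\ge1$ since $(\dot b,\dot a_i)\le0<(\dot a,\dot a_i)$. Moreover $\dot a_i-\dot b\notin\Phi$, as otherwise $a_i-b$ would belong to $\Phi_z$. Thus $\dot a=p\dot a_i+r\dot b$ is a basic relation. Since $b$ has smaller height than $a$, induction gives
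$$a^{(q)}(x)=p\,a_i^{(q)}(x)+r\,b^{(q)}(x)\ge p\,n(a_i)+r\,n(b)\ge n(a).\qquad∎$$

We can now prove the second main result.

**Theorem 5.4.** *Let $n$ be a threshold function, and put*
$$D_n(q)=\frac1f\sum_{w\in W}\mathrm L^+\big(q-s_n(w)\big)-\#\mathcal M_q(\mathcal A^n).$$
*Then $D_n(q)\ge0$ for all $q\ge1$, and the following are equivalent:*
1. *$n$ is subadditive;*
2. *$D_n(q)=0$ for all $q\ge1$;*
3. *$\chi^{\rm quasi}_{\mathcal A^n}=E_n(S)\mathrm L$;*
4. *$D_n(q)=o(q^{\ell-2})$ as $q\to\infty$.*

*If $\Phi\ne G_2$ and $n$ is not subadditive, then (3) fails in every constituent, and in particular for the characteristic polynomial.*

*Proof.* Let $\epsilon(x)$ be $1$ if $x$ is regular and $0$ otherwise. By Lemma 3.2,
$$D_n(q)=\sum_{x\in\Lambda/q\Lambda}\big(\nu(x)-\epsilon(x)\big).\tag{5.1}$$
Every term is nonnegative by Lemma 5.2.

Assume (1), and let $x\in T_A$. By Lemma 5.3, the affine roots satisfied by $x$ are exactly those positive on $A$. So $x$ is regular and determines $A$. Hence $\nu=\epsilon$, which gives (2). The implications (2) ⇒ (3) ⇒ (4) are clear.

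Now suppose that $n(\delta)>p\,n(\beta)+r\,n(\gamma)$ for a basic relation $\delta=p\beta+r\gamma$. By Lemma 2.2, some alcove $A$ has walls $a_i,a_j$ with linear parts $\beta,\gamma$. Let $e$ be the affine root $pa_i+ra_j$. Let $F$ be the face $\overline A\cap\{a_i=a_j=0\}$, and let $\mathcal S$ be the finite set of alcoves whose closure contains $F$. For an integer $M$, put
$$X_q=\{x\in\Lambda\mid a_i^{(q)}(x)=n(a_i),\ \ a_j^{(q)}(x)=n(a_j),\ \ a_k^{(q)}(x)\ge M\text{ for }k\ne i,j\}.$$

Consider a wall of an alcove in $\mathcal S$ that does not vanish on $F$. It is positive on the relative interior of $F$, hence on $A$. So its expansion in (R1) involves some $a_k$ with $k\ne i,j$. There are finitely many such walls. We can therefore choose $M$, independently of $q$, so that every $x\in X_q$ satisfies all of them. Then $X_q\subseteq T_A$, and no $x\in X_q$ satisfies $e$.

We claim that $\nu(x)>\epsilon(x)$ for $x\in X_q$. This is clear if $x$ is not regular. If $x$ is regular, it satisfies $-e$. Among the alcoves in $\mathcal S$ on which $e$ is negative, choose $A'$ minimizing the function $d$ from Lemma 5.2.

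Suppose $x$ does not satisfy some wall of $A'$. That wall vanishes on $F$, and it is not $-e$. Crossing it gives an alcove of $\mathcal S$ on which $e$ is still negative and $d$ is smaller, a contradiction. So $x\in T_{A'}$. Since $A'\ne A$, we get $\nu(x)\ge2$, and the claim follows.

By Lemma 3.1, $\#X_q$ is the number of nonnegative integer solutions of
$$\sum_{k\ne i,j}c_ky_k=q-s$$
for a constant $s$. Let $g=\gcd(c_k\mid k\ne i,j)$. There are $\ell-1$ unknowns, so $\#X_q$ is at least a positive multiple of $q^{\ell-2}$ for all large $q\equiv s\bmod g$. The sets $q^{-1}X_q$ lie in a fixed bounded set, so each class modulo $q\Lambda$ contains a bounded number of points of $X_q$. By (5.1), there is $C>0$ with $D_n(q)\ge Cq^{\ell-2}$ for all these $q$. Hence (4) fails.

If $\Phi\ne G_2$, Lemma 2.2 lets us take $i,j\ge1$. Then $g=1$ because $c_0=1$, and the lower bound holds for all large $q$. ∎

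**Remark 5.5.** (a) Apply Theorem 5.4 to $n_\Psi$ and use Theorem 4.2. We find that $\Psi$ is compatible if and only if there is no basic relation $\delta=p\beta+r\gamma$ with $\beta,\gamma\in\Psi^c$ and $\delta\in\Psi$. This recovers the classification in [AT24]. The requirement $\beta-\gamma\notin\Phi$ accounts for its seven exceptions in type $G_2$.

(b) Theorem 4.7 cannot be obtained from Theorem 5.4 by choosing another threshold function. Let $\Psi$ be the $5$-cycle in $A_4$, and suppose $\mathcal A^n=\mathcal A_\Psi$. Then $n=1$ on $\pm\Psi$, and for each $\alpha\in\Psi^c$ exactly one of $n(\pm\alpha)$ is nonpositive. If $n$ were subadditive, the roots with $n\le0$ would give a transitive orientation of the complementary $5$-cycle. No such orientation exists.

**Corollary 5.6.** *A threshold function $n$ is subadditive if and only if*
$$\chi^{\rm quasi}_{\mathcal A^{n+k}}(q)=\chi^{\rm quasi}_{\mathcal A^n}(q-k\mathrm h)\qquad\text{for all integers }k\ge0.$$

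*Proof.* We have $E_{n+k}=t^{k\mathrm h}E_n$. Since $p+r\ge2$, the function $n+k$ is subadditive for all large $k$, and for all $k\ge0$ if $n$ is subadditive. Both directions now follow from Theorem 5.4. ∎

Let $\mathcal S^k_\Psi$ be the extended Shi arrangement $\{H_{\alpha,m}\mid\alpha\in\Phi^+,\ 1-k\le m\le k\}$ together with the hyperplanes $H_{\alpha,-k}$ for $\alpha\in\Psi$.

**Corollary 5.7.** *If $k\ge1$ and $k\le n\le2k$ on $\Phi$, then $\chi^{\rm quasi}_{\mathcal A^n}=E_n(S)\mathrm L$. In particular, for every $\Psi\subseteq\Phi^+$ and $k\ge1$,*
$$\chi^{\rm quasi}_{\mathcal S^k_\Psi}(q)=(E_\Psi(S)\mathrm L)(q-k\mathrm h).$$

*Proof.* In a basic relation, $n(\delta)\le2k\le p\,n(\beta)+r\,n(\gamma)$. For the second statement take $n=n_\Psi+k$. ∎

The deleted Shi arrangements have thresholds in $\{1,2\}$. So [ATY20, Corollary 5.10] also holds without its compatibility hypothesis.

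We next consider the arrangements $\mathrm I_\Psi^{[u,v]}=\{H_{\alpha,m}\mid\alpha\in\Psi,\ u\le m\le v\}$. Suppose that $u,v\ge0$, or that $u=-1$ and $v\ge1$. Then $\mathrm I_\Psi^{[-u,v]}=\mathcal A^n$ for
$$n=v+1\text{ on }\Psi,\qquad n=u+1\text{ on }-\Psi,\qquad n=1\text{ on }\Psi^c,\qquad n=0\text{ on }-\Psi^c.\tag{5.2}$$
The formula in [ATY20, Theorem 5.6] is $\chi^{\rm quasi}_{\mathcal A^n}=E_n(S)\mathrm L$ for this $n$, and it is stated there for all compatible $\Psi$. That hypothesis is not sufficient.

**Example 5.8.** Let $\Phi=A_2$ and $\Psi=\{\alpha_1\}$. This set is an ideal, so it is compatible.

- For the interval $[0,1]$, the characteristic quasi-polynomial is $q(q-2)$. The formula gives $\mathrm L(q-3)+\mathrm L(q-2)=(q-1)^2$.
- For the interval $[1,1]$, it is $q(q-1)$. The formula gives $\mathrm L(q-3)+\mathrm L(q-1)=q^2-q+1$.
- For the type II arrangement with $[0,2]$ on $\Psi$ and $[0,0]$ on $\Psi^c$, it is $q^2-5q+6$. The formula of [ATY20, Theorem 5.8] gives $\mathrm L(q-5)+\mathrm L(q-3)=q^2-5q+7$.

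By Theorem 5.4, the correct hypothesis for both theorems is subadditivity. For simply-laced root systems and type I, it takes the following form.

**Corollary 5.9.** *Let $\Phi$ have type $A$, $D$ or $E$, and let $n$ be as in (5.2). Then $\chi^{\rm quasi}_{\mathcal A^n}=E_n(S)\mathrm L$ if and only if $\Psi^c$ satisfies the condition below.*

| Interval $[-u,v]$ | Condition |
|---|---|
| $[0,0]$ | $\Psi^c$ is closed under sums that are roots |
| $[1,1]$ | $\Psi^c$ is an ideal of the root poset |
| $[-v,v]$ or $[1-v,v]$, $v\ge1$ | $\Psi^c\cup-\Psi^c$ is closed under sums that are roots |
| any other | $\Psi^c=\Phi^+\cap\operatorname{span}(J)$ for some $J\subseteq\Delta$ |

*Proof.* Each triple of positive roots $\alpha$, $\beta$, $\gamma=\alpha+\beta$ contributes six inequalities. They are
$$n(\gamma)\le n(\alpha)+n(\beta),\qquad n(\alpha)\le n(\gamma)+n(-\beta),\qquad n(\beta)\le n(\gamma)+n(-\alpha),$$
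and the three obtained by negating all roots. Put $T=\Psi\cap\{\alpha,\beta,\gamma\}$. Substituting (5.2), we find that they hold

- always, if $T$ is $\emptyset$, $\{\alpha,\gamma\}$, $\{\beta,\gamma\}$ or $\{\alpha,\beta,\gamma\}$;
- exactly when $v\in\{u,u+1\}$, if $T=\{\alpha,\beta\}$;
- exactly when $u=v=0$, if $T=\{\alpha\}$ or $T=\{\beta\}$;
- exactly when $u=-1$ and $v=1$, if $T=\{\gamma\}$.

The table restates which sets $T$ are permitted for each interval. In the last row, the permitted sets say that $\gamma\in\Psi^c$ if and only if $\alpha,\beta\in\Psi^c$. The stated form follows by induction on height, with $J=\Delta\cap\Psi^c$. ∎

Finally, we ask whether Theorem 4.7 extends to all deformations with some other polynomial. It does if negative coefficients are allowed.

**Proposition 5.10.** *For every deformation $\mathcal A$, there is $P\in\mathbb Z[t]$ with $\chi^{\rm quasi}_{\mathcal A}=P(S)\mathrm L$.*

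*Proof.* By Theorem 4.6 for $\Psi=\emptyset$, the sets $\Lambda\cap qA^\emptyset$ with $A\in\Xi$ together represent each class of $\Lambda/q\Lambda$ once. Use the coordinates $y\in\mathbb Z^{\ell+1}_{\ge0}$ of Lemma 3.1 on each of them. Choose $M\ge1$ with $M>|m|$ for all $H_{\alpha,m}\in\mathcal A$.

A point lies outside $\mathcal M_q(\mathcal A)$ exactly when some affine root $a=\sum p_ia_i$ positive on $A$ has $\sum p_iy_i=m$ with $H_{\dot a,m}\in\mathcal A$. Since all $p_i\ge0$, this condition depends only on the numbers $\min(y_i,M)$. The same is true of membership in $qA^\emptyset$.

Hence $\sum_{q\ge1}\#\mathcal M_q(\mathcal A)t^q$ is a finite sum of terms $t^s/\prod_{i\in I}(1-t^{c_i})$ with $I\subseteq\{0,\dots,\ell\}$. Let $P$ be its numerator over $\prod_{i=0}^\ell(1-t^{c_i})$. Comparing coefficients for large $q$ gives the result. ∎

With nonnegative coefficients, Theorem 4.7 is best possible.

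**Theorem 5.11.** *Let $u\le v$ be integers. The following are equivalent:*
1. *for every $\Phi$ and every $\Psi\subseteq\Phi^+$, the characteristic quasi-polynomial of $\mathrm I_\Psi^{[u,v]}$ equals $P(S)\mathrm L$ for some $P\in\mathbb Z_{\ge0}[t,t^{-1}]$;*
2. *$u=v=0$.*

*Proof.* Theorem 4.7 shows that (2) implies (1). For the converse we give a counterexample in each remaining case.

Suppose $m=v-u+1\ge2$. Take $\Phi=A_2$ and $\Psi=\{\alpha_1\}$, so that the quasi-polynomial is $q(q-m)$. Here $\mathrm L(q)=\frac12(q+\frac32)^2-\frac18$, and the leading coefficient forces $P(1)=2$. So the polynomial $P(S)\mathrm L$ is at least $-\frac14$ on the real line. But $q(q-m)$ takes the value $-m^2/4\le-1$.

Suppose $u=v\ne0$. Take $\Phi=B_2$ with $\alpha_1$ short, and $\Psi=\{\alpha_1,\alpha_2,2\alpha_1+\alpha_2\}$. We count the pairs $(x,y)$ modulo $q$ for which none of $x$, $y$, $2x+y$ equals $u$. For large $q$, inclusion–exclusion gives
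$$q^2-3q+2+\gcd(2,q).$$
Here $4\mathrm L(q)$ equals $(q+2)^2$ for even $q$, and $(q+2)^2-1$ for odd $q$. The leading coefficient forces $P=\sum_{j=1}^4t^{2+z_j}$ with $z_j\in\mathbb Z$.

The linear coefficient gives $\sum z_j=6$. The even and odd constant terms differ by one, which forces all four $z_j$ to be even. The even constant term then gives $\sum z_j^2=16$. So the integers $z_j/2$ have sum $3$ and sum of squares $4$, which is impossible modulo $2$. ∎

We do not classify the individual deformations that admit some nonnegative $P$ other than $E_n$.
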